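\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}

\title{The Set Cover Greedy Algorithm for Metric Facility Location,\\
Analyzed beyond Dual Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochbaum's algorithm for uncapacitated facility location is the greedy set cover
algorithm run on stars. Jain, Mahdian, Markakis, Saberi and Vazirani showed that its
ratio on metric instances is $\Omega(\log n/\log\log n)$, and asked whether the
triangle inequality improves its logarithmic guarantee at all. We show that it does:
on metric instances with $n$ cities, the worst-case ratio is
$(1+o(1))\ln n/\ln\ln n$. We also show that dual fitting cannot prove this, since
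the dual solution of the algorithm may have to be shrunk by a factor of
$\Omega(\log n)$. Our proof charges cost between different stars of an optimal solution.
\end{abstract}

\section{Introduction}

The greedy set cover algorithm~\cite{Lov,Chv} gave the first approximation
algorithm for facility location. Hochbaum~\cite{Hoc} regarded a facility together
with a group of cities as a set, and obtained a logarithmic guarantee for arbitrary
connection costs. Jain, Mahdian, Markakis, Saberi and Vazirani~\cite{JMMSV} found
that one small change makes the ratio constant on metric instances: once a facility
has been opened, its opening cost is reset to zero. They showed that the unmodified
algorithm can lose a factor of $\Omega(\log n/\log\log n)$ on such instances, and
left open whether its ratio there is below $\log n$. In this paper we determine that
ratio, including its leading constant.

\subsection{Dual fitting and its limits}

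A greedy algorithm spreads the cost of each step over the cities served in that
step. This gives every city $j$ a price $\alpha_j$. The method of dual fitting looks
for a number $\gamma$ such that, for every facility and every group of cities, the
prices of the group add up to at most $\gamma$ times the cost of serving it from
that facility. The factor-revealing LP of~\cite{JMMSV} searches for the worst such
group. The method thus examines one part of the optimal solution at a time.

The authors of~\cite{JMMSV} point out that this need not be tight, because an
algorithm may be good for global reasons. Hochbaum's algorithm turns out to be a
case in point. A single group can be overcharged by a factor of $\Omega(\log n)$,
even in a tree metric. However, this requires a steady supply of expensive
facilities nearby, paid for by other cities. We show that the supply is limited, so
that the groups of an optimal solution cannot all be overcharged in this way.

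\subsection{The facility location problem}

An instance consists of a set of facilities and a set of at most $n$ cities, all
lying in a metric space with distance $d$. Facility $i$ has an opening cost
$f_i\ge0$, and connecting city $j$ to it costs $c_{ij}=d(i,j)$. We must open some
facilities and connect every city to one of them, at minimum total cost. This
minimum is denoted by $\OPT$.

The first constant ratio is due to Shmoys, Tardos and Aardal~\cite{STA}. The two
greedy algorithms of~\cite{JMMSV} have ratios at most $1.861$ and $1.61$, and
Li~\cite{Li} obtained $1.488$. Guha and Khuller~\cite{GK} proved hardness of
approximation below $\alpha_*\approx1.463$. This threshold has recently been
reached. The $k$-median algorithm of OpenAI~\cite{OAI}, which builds on the
iterative rounding of Byrka et al.~\cite{BGH}, implies ratio $\alpha_*+\epsilon$,
and Hajiaghayi, Mahdian and Mirrokni~\cite{HMM} removed the $\epsilon$.

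The function $\log n/\log\log n$ also appears in two related settings. It is the
order of the optimal competitive ratio for online facility location~\cite{Fot}, and
a lower bound for the reverse greedy algorithm for $k$-median~\cite{CKY}. For
Hochbaum's algorithm on metric instances, we know of no earlier upper bound that is
$o(\log n)$.

\subsection{Our results}

Throughout the paper,
\[
L=\ln n,\qquad \lambda=\ln\ln n,
\]
and $n$ is larger than a suitable absolute constant.

\begin{theorem}\label{main}
The worst-case approximation ratio of Hochbaum's algorithm on metric instances with
at most $n$ cities lies between
\[
\Bigl(1-O\Bigl(\frac1\lambda\Bigr)\Bigr)\frac{\ln n}{\ln\ln n}
\qquad\text{and}\qquad
\Bigl(1+O\Bigl(\frac{\ln\lambda}{\lambda}\Bigr)\Bigr)\frac{\ln n}{\ln\ln n}.
\]
\end{theorem}

Both bounds hold for every way of breaking ties. The upper bound holds even if a
facility is paid for each time it is chosen. The lower bound holds even if each
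facility is paid for once and the cities are reassigned optimally at the end. The
lower bound uses the example of~\cite{JMMSV}, with its parameters tuned and its ties
removed. The upper bound is the new part.

\begin{theorem}\label{local}
For every $N\ge1$ there is an instance in a tree metric, with fewer than
$5\cdot2^N$ cities, on which the prices of Hochbaum's algorithm must be divided by
more than $N/3$ to give a feasible dual solution.
\end{theorem}

By Theorem~\ref{local}, no factor-revealing LP that bounds the worst single group,
whatever valid constraints it contains, can prove Theorem~\ref{main}.

The scope of these results is limited. They settle an open question
of~\cite{JMMSV} about one classical algorithm, and exhibit a limitation of the
method introduced there. They do not improve the best approximation ratio for any
facility location problem, and they are narrower than the results of~\cite{JMMSV}.

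\section{The algorithm}\label{alg}

A \emph{star} is a pair $(i,C)$, where $i$ is a facility and $C$ is a nonempty set
of cities. Its \emph{cost} is $f_i+\sum_{j\in C}c_{ij}$, and its \emph{ratio} is
its cost divided by $|C|$.

\medskip
\noindent{\bf Hochbaum's algorithm}
\begin{enumerate}
\item Let $U$ be the set of all cities.
\item While $U\neq\emptyset$, choose a star $(i,C)$ of minimum ratio with
$C\subseteq U$. Open $i$, connect the cities of $C$ to $i$, and remove them from
$U$. The value $f_i$ is left unchanged.
\end{enumerate}

Let $(s_q,C_q)$ be the star chosen in step $q$. We call its ratio $t_q$ the
\emph{time} of the step. A star that is available in some step was available, at
the same cost, in all earlier steps. Hence $t_1\le t_2\le\cdots$. For $j\in C_q$,
define the \emph{price} and the \emph{payment} of $j$ by
\[
\alpha_j=t_q,\qquad g_j=t_q-c_{s_qj}.
\]
The solution costs at most $\ALG:=\sum_j\alpha_j$. The prices, divided by $\gamma$,
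form a feasible dual solution exactly when $\sum_{j\in C}\alpha_j$ is at most
$\gamma$ times the cost of $(i,C)$ for every star $(i,C)$.

The next two lemmas are the usual ingredients of the set cover analysis
\cite{Lov,Chv,JMMSV}, together with the observation that a chosen star leaves out no
city that is strictly within its reach. We write $x^+=\max(x,0)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For every facility $i$ and every $t\ge0$,
$\ \sum_{j:\,\alpha_j\ge t}(t-c_{ij})^+\le f_i$.
\item[(b)] For every city $j$, $\ 0\le g_j\le\alpha_j$. For every step $q$,
$\ \sum_{j\in C_q}g_j=f_{s_q}$.
\item[(c)] If $\alpha_j>t_q$, then $c_{s_qj}\ge t_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J=\{j:\alpha_j\ge t,\ c_{ij}<t\}$, and assume that $J\ne\emptyset$. The
star $(i,J)$ is available in the first step whose time is at least $t$. Its ratio is
therefore at least $t$, which is the claim.

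(b) The equality restates the definition of $t_q$, and $g_j\le\alpha_j$ is clear.
Suppose that $c_{s_qj}>t_q$ for some $j\in C_q$. Then $|C_q|\ge2$, and removing $j$
from the star would lower its ratio.

(c) City $j$ is unconnected in step $q$ and is not in $C_q$. If $c_{s_qj}<t_q$,
adding $j$ to the star would lower its ratio.
\end{proof}

\begin{lemma}\label{harm}
Let $t>0$ and $\rho\ge1$, and let $J$ be a set of cities with prices in
$[t,\rho t]$. Suppose that $|\{j\in J:\alpha_j\ge u\}|\le B/u$ for all
$u\in[t,\rho t]$. Then $\sum_{j\in J}\alpha_j\le B(1+\ln\rho)$.
\end{lemma}

\begin{proof}
The sum equals $t|J|+\int_t^{\rho t}|\{j\in J:\alpha_j\ge u\}|\,du$.
\end{proof}

\section{Two examples}\label{examples}

To follow a run of the algorithm, call $\sum_{j\in U}(t-c_{ij})^+$ the \emph{offer}
to facility $i$ at time $t$. Suppose that all opening costs are positive and that,
at time $t$,
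\begin{itemize}
\item the offer to a facility $s$ equals $f_s$,
\item the offer to every other facility is below its opening cost, and
\item no city of $U$ is at distance exactly $t$ from $s$.
\end{itemize}
Then $(s,\{j\in U:c_{sj}<t\})$ has ratio $t$, and every other available star has a
larger ratio. So the next step chooses this star.

\subsection{The lower bound}

Let $p\ge3$ and $N\ge1$ be integers. There are facilities $1,\dots,N$, each of
opening cost $p^N$. For $h=1,\dots,N$ there is a group $S_h$ of $p^{N-h}$ cities at
a common location. Join this location to facility $h$ by an edge of length
$2p^{h-1}$, and to every other facility by an edge of length $2p^{h-1}+1$. Use the
shortest-path metric. All edges have length at least $2$, so every edge is a
shortest path between its ends.

Suppose that $U=S_h\cup\dots\cup S_N$, and let $t=2p^{h-1}+p^h$. Since $t<2p^h$, the
groups after $S_h$ are farther than $t$ from every facility. The offer to facility
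$h$ is $p^{N-h}p^h=p^N$, and the offer to any other facility is
$p^{N-h}(p^h-1)<p^N$. Hence the algorithm chooses $(h,S_h)$. By induction it opens
all $N$ facilities, at a cost of $Np^N$.

Opening only facility $1$ gives
\[
\OPT\le p^N+\sum_{h=1}^Np^{N-h}(2p^{h-1}+1)\le p^N(1+3N/p).
\]
Take $p=\lceil L\rceil$ and $N=\lfloor L/\ln p\rfloor$. There are fewer than
$p^N\le n$ cities, and the ratio is at least
\[
\frac{N}{1+3N/p}=\Bigl(1-O\Bigl(\frac1\lambda\Bigr)\Bigr)\frac L\lambda .
\]
This proves the lower bound in Theorem~\ref{main}.

\subsection{An overcharged star}

\begin{proof}[Proof of Theorem~\ref{local}]
The root of the tree is a facility $o$ with $f_o=2^{N+1}$. For $h=1,\dots,N$, the
root has a child $v_h$ at distance $1$. In turn, $v_h$ has a child $s_h$ at distance
$2^h-1$, which is a facility of opening cost $2^{N+2}+2^{N-h}$. Place a group $G_h$
of $2^{N-h}$ cities at $v_h$, and a group $P_h$ of $2^{N-h+2}$ cities at $s_h$.
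There are fewer than $5\cdot2^N$ cities.

Suppose that $U=\bigcup_{r\ge h}(G_r\cup P_r)$, and let $t=2^h$. A group $P_r$ with
$r\ge h$ is at distance at least $2^r\ge t$ from every facility other than $s_r$.
The offers at time $t$ are as follows.
\begin{itemize}
\item Facility $s_h$ is offered $2^{N+2}$ by $P_h$ and $2^{N-h}$ by $G_h$, which
adds up to its cost. All other cities of $U$ are farther than $t$ from it.
\item Facility $o$ and the facilities $s_r$ with $r<h$ receive offers only from
$G_h,\dots,G_N$. These groups have fewer than $2^{N-h+1}$ cities in total, so the
offer is below $2^{N+1}$.
\item A facility $s_r$ with $r>h$ receives an offer only from $P_r$, and this offer
is at most $2^{N+1}$.
\end{itemize}
So the algorithm chooses $(s_h,G_h\cup P_h)$. By induction, every city of $G_h$ has
price $2^h$. The prices in the star $(o,G_1\cup\dots\cup G_N)$ add up to $N2^N$,
while its cost is below $3\cdot2^N$.
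\end{proof}

In this example each $G_h$ barely qualifies for the star of $s_h$, and the later
groups barely miss it. They do not buy $s_h$ a second time because it is expensive,
and it could be bought the first time only because $P_h$ paid for it. The next
section shows that this mechanism contributes only a lower-order term to the
worst-case ratio.

\section{Analysis of the algorithm}\label{analysis}

Fix an optimal solution. For each of its open facilities $o$, let $A_o$ be the set
of cities connected to $o$. For $j\in A_o$ write $d_j=c_{oj}$, and let
\[
w_o=f_o+\sum_{j\in A_o}d_j,\qquad\text{so that}\qquad \OPT=\sum_ow_o .
\]
Below, $o$ and $o'$ always denote open facilities of this solution.
Lemma~\ref{basic}(a), applied to $o$, gives
\begin{equation}\label{count}
u\cdot|\{j\in A_o:\alpha_j\ge u\}|\le w_o\qquad\text{for all }u\ge0 .
\end{equation}
In particular, $\alpha_j\le w_o$ for every $j\in A_o$. We use the parameters
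\[
\delta=\frac1\lambda,\qquad \eta=\frac1{\lambda^3},\qquad K=\frac L{\lambda^2},
\qquad W=\frac{\eta K}4=\frac{L}{4\lambda^5}.
\]
For large $n$ we have $\eta\le\delta\le\frac12$, $\ W\ge2$, and
$1+\ln W\le\lambda$.

\subsection{Leaders and followers}

A city $j\in A_o$ is \emph{cheap} if $\alpha_j\le w_o/n$ or $\alpha_j\le Kd_j$, and
\emph{costly} otherwise. Clearly
\begin{equation}\label{cheap}
\sum_{j\text{ cheap}}\alpha_j\le(K+1)\OPT .
\end{equation}
A costly city $j\in A_o$ is a \emph{follower} if there is a costly city $l\in A_o$
with
\begin{equation}\label{follow}
(1+\delta)\alpha_l\le\alpha_j\le W\alpha_l .
\end{equation}
Every other costly city is a \emph{leader}. The leaders account for the main term.

\begin{lemma}\label{leaders}
$\displaystyle\sum_{j\text{ leader}}\alpha_j\le(1+\delta)\Bigl(1+\frac L{\ln W}\Bigr)\OPT$.
\end{lemma}

\begin{proof}
Consider the leaders in one set $A_o$. Let $u_1$ be their least price, and let
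$u_{b+1}$ be their least price that is at least $(1+\delta)u_b$, as long as there is
one. A leader does not satisfy~\eqref{follow}, so $u_{b+1}>Wu_b$. All the numbers
$u_b$ lie in $(w_o/n,\,w_o]$, so there are at most $1+L/\ln W$ of them. Every leader
has its price in some interval $[u_b,(1+\delta)u_b)$. By~\eqref{count}, the prices
in one such interval add up to at most $(1+\delta)w_o$.
\end{proof}

\subsection{Charging the followers to opening costs}

For each follower $j\in A_o$, fix one city $l$ as in~\eqref{follow}, and let $q$ be
the step that connects $l$. We \emph{assign} $j$ to $q$, and say that $q$ is
\emph{linked to $o$}. A step may be linked to several facilities. Let
\[
\Phi=\sum_{q\text{ linked}}f_{s_q},
\]
where each step that is linked to at least one facility is counted once.

\begin{lemma}\label{link}
If step $q$ is linked to $o$, then $t_q>w_o/n$ and
\[
(1-\eta/4)\,t_q\le d(s_q,o)\le(1+\eta/4)\,t_q .
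\]
Every follower $j$ assigned to $q$ satisfies $c_{s_qj}\le(1+\eta/2)\,t_q$.
\end{lemma}

\begin{proof}
Let $j\in A_o$ be a follower assigned to $q$, and let $l\in C_q$ be the city fixed
for it. Since $l$ is costly, $t_q=\alpha_l>w_o/n$. Since both cities are costly,
\[
d_l<\frac{t_q}K\le\frac{\eta t_q}4,\qquad
d_j<\frac{\alpha_j}K\le\frac{Wt_q}K=\frac{\eta t_q}4 .
\]
By Lemma~\ref{basic}(b), $d(s_q,o)\le c_{s_ql}+d_l\le(1+\eta/4)t_q$. Adding $d_j$
gives the bound on $c_{s_qj}$. Finally, $\alpha_j>t_q$, so Lemma~\ref{basic}(c)
gives $d(s_q,o)\ge c_{s_qj}-d_j\ge(1-\eta/4)t_q$.
\end{proof}

The followers assigned to $q$ stay unconnected for some time after $s_q$ has come
within their reach. This is possible only if $s_q$ is expensive.

\begin{lemma}\label{followers}
$\displaystyle\sum_{j\text{ follower}}\alpha_j\le4\lambda^2\,\Phi$.
\end{lemma}

\begin{proof}
Let $J$ be the set of all followers assigned to a step $q$. Their prices lie in
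$[(1+\delta)t_q,\,Wt_q]$. For $u\ge(1+\delta)t_q$ and $j\in J$, Lemma~\ref{link} and
$\eta\le\delta$ give
\[
u-c_{s_qj}\ge u-\frac{1+\delta/2}{1+\delta}\,u\ge\frac{\delta u}4 .
\]
By Lemma~\ref{basic}(a) applied to $s_q$, at most $4f_{s_q}/(\delta u)$ cities of
$J$ have price at least $u$. Lemma~\ref{harm} now yields
\[
\sum_{j\in J}\alpha_j\le\frac4\delta\,(1+\ln W)f_{s_q}\le4\lambda^2f_{s_q}.
\]
Sum this over the linked steps.
\end{proof}

\subsection{Bounding the cost of the linked steps}

By Lemma~\ref{basic}(b), $\Phi$ is the total payment of the cities connected in
linked steps. We now ask who makes these payments.

Call a city $l$ \emph{solid} if
\[
g_l>\eta\alpha_l\qquad\text{and}\qquad d_l\le\eta\alpha_l/4 .
\]
This notion applies to all cities, cheap or costly. A solid city has a positive
price. A city that is not solid has $g_l\le\eta\alpha_l$ or
$g_l\le\alpha_l<4d_l/\eta$. Therefore
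\begin{equation}\label{nonsolid}
\sum_{l\text{ not solid}}g_l\le\eta\,\ALG+4\lambda^3\,\OPT .
\end{equation}
If a solid city $l\in A_{o'}$ is connected in step $q$, then
\begin{equation}\label{deep}
d(s_q,o')\le t_q-g_l+d_l\le(1-3\eta/4)\,t_q .
\end{equation}
So $o'$ lies well inside the ball of radius $t_q$ around $s_q$. By
Lemma~\ref{link}, a facility to which $q$ is linked lies near the boundary of that
ball.

The \emph{future} of a solid city $l\in A_{o'}$ is the set
\[
F(l)=\{l'\in A_{o'}:\ l'\text{ is solid and }\alpha_{l'}\ge16\alpha_l\}.
\]
We call $l$ \emph{early} if $\sum_{l'\in F(l)}\alpha_{l'}\ge\sqrt L\,w_{o'}$, and
\emph{late} otherwise.

\begin{lemma}\label{late}
$\displaystyle\sum_{l\text{ late}}\alpha_l\le(\sqrt L+4)\,\OPT$.
\end{lemma}

\begin{proof}
Let $l_0$ be a late city of least price in $A_{o'}$. The late cities of $A_{o'}$
with price at least $16\alpha_{l_0}$ belong to $F(l_0)$, so their prices add up to
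less than $\sqrt L\,w_{o'}$. By~\eqref{count} and Lemma~\ref{harm}, the prices of
the other late cities of $A_{o'}$ add up to at most $(1+\ln16)w_{o'}\le4w_{o'}$.
\end{proof}

The next lemma is the global step of the proof. An early city that pays for a step
linked to $o$ has a large future, and this future lies close to $o$ compared with
its prices. All such futures must then satisfy the single constraint that
Lemma~\ref{basic}(a) imposes at $o$.

\begin{lemma}\label{early}
Let $E_o$ be the set of early cities that are connected in steps linked to $o$. Then
\[
\sum_{l\in E_o}\alpha_l\le6\lambda\sqrt L\;w_o .
\]
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of facilities $o'$ with $A_{o'}\cap E_o\ne\emptyset$. We
may assume that $\mathcal O$ is not empty. For $o'\in\mathcal O$, let $l_{o'}$ be a
city of least price in $A_{o'}\cap E_o$, and let $\tau_{o'}$ be this price. Apply
Lemma~\ref{link} and~\eqref{deep} to the step that connects $l_{o'}$. They give
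\begin{equation}\label{near}
\tau_{o'}>w_o/n,\qquad
d(o,o')\le(1+\eta/4)\tau_{o'}+(1-3\eta/4)\tau_{o'}\le2\tau_{o'} .
\end{equation}

We first bound the contribution of one set $A_{o'}$. Suppose that a city of
$A_{o'}\cap E_o$ is connected in step $q$. By Lemma~\ref{link}, \eqref{deep}
and~\eqref{near},
\[
(1-\eta/4)\,t_q\le d(s_q,o)\le d(s_q,o')+d(o',o)\le(1-3\eta/4)\,t_q+2\tau_{o'} .
\]
Hence $t_q\le4\tau_{o'}/\eta$. All prices in $A_{o'}\cap E_o$ therefore lie in
$[\tau_{o'},\,4\tau_{o'}/\eta]$. By~\eqref{count} and Lemma~\ref{harm},
\begin{equation}\label{once}
\sum_{l\in A_{o'}\cap E_o}\alpha_l\le\bigl(1+\ln(4\lambda^3)\bigr)w_{o'}
\le\lambda\,w_{o'} .
\end{equation}

It remains to bound $\sum_{o'\in\mathcal O}w_{o'}$. Let
$B=\bigcup_{o'\in\mathcal O}F(l_{o'})$. The union is disjoint, because the sets
$A_{o'}$ are disjoint. Each $l_{o'}$ is early, so
\begin{equation}\label{lowB}
\sum_{l\in B}\alpha_l\ge\sqrt L\sum_{o'\in\mathcal O}w_{o'} .
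\end{equation}
A city $l\in F(l_{o'})$ is solid and has $\alpha_l\ge16\tau_{o'}$. By~\eqref{near}
and $\eta\le\frac12$,
\[
c_{ol}\le d(o,o')+d_l\le\frac{\alpha_l}8+\frac{\eta\alpha_l}4\le\frac{\alpha_l}4 .
\]
Lemma~\ref{basic}(a), applied to $o$ with $t=\alpha_l$, then gives
$\frac34\alpha_l\le f_o\le w_o$. Together with~\eqref{near}, this shows that all
prices in $B$ lie in $(16w_o/n,\,2w_o)$. This range is covered by at most
$\log_2n\le\frac32L$ intervals of the form $[u,2u)$.

Consider one such interval. Every city of $B$ with price in $[u,2u)$ is within
distance $u/2$ of $o$. By Lemma~\ref{basic}(a) with $t=u$, there are at most
$2f_o/u$ such cities, and so their prices add up to at most $4f_o$. Hence
\[
\sum_{l\in B}\alpha_l\le6L\,w_o .
\]
With~\eqref{lowB} this gives $\sum_{o'\in\mathcal O}w_{o'}\le6\sqrt L\,w_o$. Summing
\eqref{once} over $\mathcal O$ completes the proof.
\end{proof}

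\begin{lemma}\label{phi}
$\Phi\le\eta\,\ALG+8\lambda\sqrt L\,\OPT$.
\end{lemma}

\begin{proof}
A city connected in a linked step is not solid, or is late, or belongs to some set
$E_o$. Use $g_l\le\alpha_l$ in the last two cases. By~\eqref{nonsolid} and
Lemmas~\ref{late} and~\ref{early},
\[
\Phi\le\eta\,\ALG+\bigl(4\lambda^3+\sqrt L+4+6\lambda\sqrt L\bigr)\OPT .
\]
For large $n$, the expression in parentheses is at most $8\lambda\sqrt L$.
\end{proof}

\subsection{The approximation ratio}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Every city is cheap, a leader, or a follower. By Lemmas~\ref{followers}
and~\ref{phi}, the prices of the followers add up to at most
$(4/\lambda)\ALG+32\lambda^3\sqrt L\,\OPT$. Adding~\eqref{cheap} and
Lemma~\ref{leaders}, we obtain
\[
\Bigl(1-\frac4\lambda\Bigr)\ALG\le
\left[1+\frac L{\lambda^2}
+\Bigl(1+\frac1\lambda\Bigr)\Bigl(1+\frac L{\ln W}\Bigr)
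+32\lambda^3\sqrt L\right]\OPT .
\]
Here $\ln W=\lambda-5\ln\lambda-\ln4$, and $\lambda^3\sqrt L=O(L/\lambda^2)$. It
follows that
\[
\ALG\le\Bigl(1+O\Bigl(\frac{\ln\lambda}\lambda\Bigr)\Bigr)\frac L\lambda\,\OPT .
\qedhere
\]
\end{proof}

\section{Discussion}

The two examples of Section~\ref{examples} show two ways in which Hochbaum's
algorithm wastes money. In the first, the cities of one optimal star buy a facility
again and again, at widely separated times. In the second, they are removed a few at
a time by facilities that other cities pay for. Dual fitting sees a loss of order
$\log n$ in the second mechanism. Our analysis shows that the first one determines
the worst-case ratio.

The improvement over $\log n$ depends on choosing a star of exactly minimum ratio,
which enters through Lemma~\ref{basic}(c). Suppose that the algorithm may choose any
star whose ratio is within a fixed factor $1+\epsilon$ of the minimum. Place $n$
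cities and $n$ facilities of unit cost at a single point. In each step the algorithm
may open a new facility and connect only $\lceil|U|/(1+\epsilon)\rceil$ cities. It
then opens $\Omega(\log n)$ facilities, while $\OPT=1$.

Two questions remain. The first is the second-order term in Theorem~\ref{main}. The
second concerns the method. Our proof is a charging argument among several stars of
the optimal solution, and it would be useful to have a factor-revealing program that
finds such arguments systematically.

\end{document}
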